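\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prob}[equation]{P.}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finding direct product decompositions of black-box groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

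\begin{abstract}
A randomized polynomial-time algorithm is given which decomposes an arbitrary finite black-box group into directly indecomposable subgroups. It uses a list of the relevant primes and oracles for two abelian problems, both of which reduce in turn to finding such decompositions. The same resources suffice to test membership in normal subgroups and to construct centers, abelian quotients, and intersections of normal subgroups. There is no restriction on composition factors, and no simple group has to be recognized.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every finite group is a direct product of directly indecomposable subgroups. Such a \emph{Remak decomposition} can be found in polynomial time for groups given by multiplication tables \cite{KN} and, by a theorem of Wilson \cite{Wilson}, for permutation groups and their quotients. Wilson also treated matrix groups with restricted composition factors, and he raised the possibility of an algorithm for black-box groups \cite[Section 8]{Wilson}. In that model one can only multiply, invert, and test for the identity, so an algorithm for it applies to every effective representation of a finite group. This paper supplies such an algorithm.

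Some help is needed even for abelian groups. We use the hypotheses of Beals and Babai \cite{BeB}, and call a black-box group $G$ \emph{equipped} if we have:
\begin{enumerate}[(O1)]
\item a list of primes which includes every prime divisor of $|G|$;
\item an oracle for discrete logarithms in finite fields;
\item an oracle which, given $h_1,\dots,h_k,g$ lying in an elementary abelian subgroup of $G$, writes $g$ as a product of powers of the $h_i$ or reports that this is impossible.
\end{enumerate}

\begin{thm}\label{thm:main}
There is a Monte Carlo polynomial-time algorithm which, given an equipped black-box group $G$, returns a Remak decomposition of $G$. Given also a set $\Omega$ of automorphisms of $G$, it returns a Remak $\Omega$-decomposition.
\end{thm}

The two oracles are necessary: Proposition \ref{prop:converse} reduces each of them to the decomposition problem. So the whole difficulty of that problem is the difficulty of computing in abelian groups.

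The natural way to prove Theorem \ref{thm:main} would be to supply the tools of the permutation group algorithm: order, membership, presentations, minimal normal subgroups, and centralizers. For black-box groups these are available in time polynomial in the input size and $\nu(G)$, the least degree in which each nonabelian composition factor has a faithful permutation representation \cite{BeB}. That parameter is exponential for groups of Lie type over large fields. The obstacle is not confined to the simple groups. A normal subgroup $V$ of $V\rtimes T$ can be missed by almost all powers of random elements, and finding it is the $p$-core problem \cite{BB,BSh}, for which we know no general classical polynomial-time solution.

Our algorithm does not find these subgroups, and it does not compute $|G|$. We show instead that a substantial part of the normal structure can be reached without them.

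\begin{thm}\label{thm:normal}
Let $G$ be an equipped black-box group, and let $M$ and $N$ be normal subgroups given by generators. Each of the following can be done in Monte Carlo polynomial time.
\begin{enumerate}[(i)]
\item Decide whether a given element of $G$ lies in $N$.
\item If $G/N$ is abelian, write it as a direct product of cyclic groups and find the coordinates of given elements.
\item Construct the center of $G/N$.
\item Construct $M\cap N$.
\end{enumerate}
Moreover, $G/N$ can be treated as an equipped black-box group at polynomial cost per operation.
\end{thm}

The last sentence is a black-box counterpart to the quotient group algorithms of Kantor and Luks \cite{KL}. It extends both theorems to arbitrary quotients.

\begin{coro}\label{coro:matrix}
The problems of Theorems \ref{thm:main} and \ref{thm:normal} can be solved for all matrix groups over finite fields, and their quotients, in Monte Carlo polynomial time with oracles for factoring and discrete logarithms. They can be solved in quantum polynomial time for these groups, and for all black-box groups with unique encodings and {\rm (O1)}.
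\end{coro}

There are two ideas in the proofs. The first is a randomized procedure which moves an element into the solvable radical without changing its class in a certain abelian quotient. Its output distribution is invariant under translation by the subgroups we want to find, and this forces a few samples to generate a solvable group containing them. The second is a method of decomposition which asks only for centers, abelian sections, and one suitable normal subgroup of each centerless quotient. It replaces the greedy merging of direct factors in \cite{Wilson} by the idempotents of a single ring.

We rely on the work of Babai and Beals \cite{BB}, who found the simple factors of the socle of $G/\Rad(G)$ and used powers of random elements to separate them. Testing membership in a normal subgroup by the greatest common divisor of element orders is due to Leedham-Green and O'Brien \cite{LO}. Babai and Shalev \cite{BSh} proved that this test takes polynomial time for nonabelian simple normal subgroups, and found the centers of quasisimple groups. Babai, Beals, and Seress \cite{BBS} determined $|G/\Rad(G)|$, and solved order and membership for matrix groups of odd characteristic using number theory oracles; see also \cite{HLO}. Quantum algorithms for quotients $G/N$ appear in \cite{IMS,DKST}, under bounds on the nonabelian composition factors. The use of frames of rings to find direct factors, and the division into cases according to the center, come from \cite{Wilson}. Our results depend on the Classification of Finite Simple Groups through the theorems quoted in Section \ref{sec:tools}.

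\subsection{Outline}
Section \ref{sec:background} fixes the model and lists the results we quote. Section \ref{sec:normal} proves Theorem \ref{thm:normal}. Section \ref{sec:structure} contains the group theory behind the decomposition and has no algorithms. Section \ref{sec:remak} proves Theorem \ref{thm:main} and Corollary \ref{coro:matrix}. Section \ref{sec:ex} follows the algorithm through an example, and Section \ref{sec:closing} treats the necessity of the oracles and some open questions.

\section{Background}\label{sec:background}

Groups are finite and functions act on the right. We write $Z(G)$ for the center, $G'$ for the derived group, $G^{(\infty)}$ for the last term of the derived series, and $\Rad(G)$ for the largest solvable normal subgroup. Also $[x,y]=x^{-1}y^{-1}xy$.

\subsection{Decompositions and frames}
An \emph{$\Omega$-group} is a group with a set $\Omega$ of endomorphisms. A \emph{direct $\Omega$-decomposition} is a set of nontrivial $\Omega$-invariant subgroups of which the group is the internal direct product. It is a \emph{Remak $\Omega$-decomposition} if it has no proper refinement.

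A \emph{frame} of a ring is a set of nonzero, pairwise orthogonal, primitive idempotents with sum $1$. In a finite ring every primitive idempotent belongs to a frame, and all frames are conjugate.

\subsection{Black-box groups}\label{sec:model}
The elements of a black-box group \cite{BSz} are encoded, not necessarily uniquely, by binary strings of length $n$. Thus $|G|\leq 2^n$. Oracles multiply, invert, and test for the identity. Subgroups are given and returned by generators, and automorphisms are given by oracles. The list in (O1) is part of the input, and
\[
E=\prod_{r\text{ in the list}} r^{n}
\]
is a factored multiple of $|G|$ of polynomial length. Subgroups of equipped groups are equipped.

A \emph{Monte Carlo polynomial-time} algorithm errs with probability at most a prescribed $\delta$, and takes time polynomial in the input size and $\log(1/\delta)$. Below we often say just ``polynomial time''. We analyze algorithms as if random elements were exactly uniform and subroutines never erred. This is legitimate because only polynomially many calls are made, and each can be brought within exponentially small statistical distance of its ideal version.

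\subsection{Polynomial-time toolkit}\label{sec:tools}
In any black-box group one can produce nearly uniform random elements \cite{Babai}. One can also shorten generating sets to size $O(n+\log(1/\delta))$, construct normal closures, commutator subgroups $[M,N]$ of normal subgroups, and derived series, and test solvability \cite{BCFLS}. In particular membership in $\Rad(H)$ can be tested, since $x\in\Rad(H)$ exactly when the normal closure of $x$ is solvable. We shorten generating sets whenever necessary.

\begin{thm}[Babai--Beals \cite{BB}; see also \cite{BBS}]\label{thm:BB}
Given a black-box group $H$ with {\rm (O1)}, one can construct in polynomial time subgroups $V_1,\dots,V_s$ whose images in $H/\Rad(H)$ are the simple direct factors of the socle of $H/\Rad(H)$.
\end{thm}

\begin{thm}[Beals--Babai {\cite[Theorem 1.2]{BeB}}; see {\cite[Section 3]{IMS}}]\label{thm:solvable}
Given an equipped solvable black-box group $K$, one can in polynomial time construct $Z(K)$, compute $|K|$ and a presentation of $K$, and express given elements of $K$ as straight-line programs in the generators of that presentation.
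\end{thm}

\begin{thm}[Babai--P\'alfy--Saxl \cite{BPS}]\label{thm:BPS}
There is a constant $c>0$ such that, for every nonabelian simple group $T$ and every prime $r$, the proportion of elements of $T$ of order prime to $r$ is at least $c/\log|T|$.
\end{thm}

We also use the consequence $|\Out T|=O(\log|T|)$ of the Classification, and the following polynomial-time algorithms.
\begin{itemize}
\item Find a presentation of a permutation group on its given generators, with relators written as straight-line programs \cite{KL,Seress}.
\item Solve linear systems over $\ZZ$ and compute Smith normal forms \cite{KB}.
\item Find a frame of an algebra over $\FF_r$, and an irreducible submodule of a module over it, in Las Vegas time polynomial in the dimensions and $\log r$ \cite{Ronyai}.
\end{itemize}
The last item gives a frame of any finite ring whose characteristic divides $E$: separate the primes, reduce modulo each prime, and lift idempotents, as in \cite[Section 2.6]{Wilson}.

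\section{Abelian quotients and centers}\label{sec:normal}

Let $H$ be an equipped group. Put $R=\Rad(H)$, and write the socle of $H/R$ as
\[
S/R=T_1\times\dots\times T_s
\]
with each $T_i$ nonabelian simple. The case $s=0$ is allowed. Put $L=[S,H]$ and $U_i=V_i'$, with $V_i$ as in Theorem \ref{thm:BB}. Then $U_i\leq S'\leq L$, the image of $U_i$ in $H/R$ is $T_i$, and $S/L$ is abelian. We have a membership test for $R$, but we do not have generators for it.

\subsection{The socle}
If $x\in H$ normalizes $T_i$, let $o_i(x)$ be the order of the automorphism it induces on $T_i$. We compute this by removing primes from $E$, since $x^m$ centralizes $T_i$ exactly when $[x^m,u]\in R$ for all generators $u$ of $U_i$.

Suppose that $x$ induces an inner automorphism of $T_i$, and that $t_1,\dots,t_k\in U_i$ are uniform and independent. Then the $xt_j$ induce uniform independent inner automorphisms. At most $n$ primes divide $|T_i|$, so Theorem \ref{thm:BPS} gives an absolute constant $c'>0$ with
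\begin{equation}\label{eq:gcd}
\Pr\big[\gcd(o_i(xt_1),\dots,o_i(xt_k))\neq 1\big]\leq n\,e^{-c'k/n}.
\end{equation}

The next lemma follows the methods of \cite{LO,BB,BBS}.

\begin{lem}\label{lem:socle}
Given generators $h_1,\dots,h_k$ of $H$, one can construct in polynomial time a presentation of $H/S$ on these generators, and generators for $S$ and $L$.
\end{lem}
\begin{proof}
Let $S_i$ be the subgroup of elements of $H$ which normalize $T_i$ and induce inner automorphisms on it. Its index is at most $s|\Out T_i|=O(n^2)$. The socle of $H/R$ has trivial centralizer, so $\bigcap_i S_i=S$.

An element $x$ normalizes $T_i$ exactly when $U_i^x$ and $U_i$ fail to commute modulo $R$, which we test on generators. If it then induces an outer automorphism, the order of that automorphism in $\Out T_i$ divides every $o_i(xt)$ with $t\in U_i$. With \eqref{eq:gcd} this gives a membership test for $S_i$.

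We can therefore enumerate the cosets of each $S_i$ and obtain a permutation representation of $H$ of polynomial degree with kernel $S$. Find a presentation of its image. The normal closure of the values of the relators in $H$ is $S$, and $L=[S,H]$.
\end{proof}

\subsection{Stripping and invariant distributions}

\begin{lem}\label{lem:strip}
There is a randomized procedure which, given $x\in S$, returns in expected polynomial time an element $\sigma(x)\in xL\cap R$. For $z\in Z(H)$, the random elements $\sigma(xz)$ and $\sigma(x)z$ have the same distribution.
\end{lem}
\begin{proof}
\emph{Algorithm.} For $i=1,\dots,s$ do the following. Draw $t_1,\dots,t_k\in U_i$, with $k=O(n^2)$ large enough that \eqref{eq:gcd} is at most $1/2$. Repeat until the numbers $m_j=o_i(xt_j)$ have greatest common divisor $1$. By Euclid's algorithm find multiples $b_j$ of $m_j$ with $\sum_j b_j=1$, and replace $x$ by
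\begin{equation}\label{eq:strip}
(xt_1)^{b_1}(xt_2)^{b_2}\cdots(xt_k)^{b_k}.
\end{equation}
Return the final value of $x$.

\emph{Correctness.} Each factor of \eqref{eq:strip} has trivial $T_i$-coordinate in $S/R$. The $t_j$ have trivial $T_l$-coordinate for $l\neq i$, and $\sum b_j=1$, so the other coordinates of $x$ do not change. Likewise $xL$ does not change, because $t_j\in L$. After all $s$ steps we have an element of $xL\cap R$.

The choice of the $t_j$ and $b_j$ depends on $x$ only through $xR$. If $z\in Z(H)$ then $z\in R$, so the same choices are made for $xz$ as for $x$. Replacing $x$ by $xz$ multiplies \eqref{eq:strip} by $z^{\sum b_j}=z$. This persists through all the steps.

\emph{Timing.} Each of the $s\leq n$ steps takes at most two attempts on average, and the $b_j$ have polynomial length.
\end{proof}

The number of attempts has an exponential tail, so we may cut the procedure off after polynomial time. The following observation lets us find a subgroup from which we cannot sample.

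\begin{lem}\label{lem:capture}
Let $\mu$ be a probability distribution on a group of order at most $2^n$ which is invariant under left multiplication by a subgroup $W$. With probability at least $1-\delta$, the subgroup generated by $O(n+\log(1/\delta))$ independent samples from $\mu$ contains $W$.
\end{lem}
\begin{proof}
Let $K$ be generated by the samples drawn so far. While $\mu(K)\leq 1/2$, the next sample at least doubles $|K|$ with probability at least $1/2$. There can be at most $n$ doublings. By the Chernoff bound we therefore end with $\mu(K)>1/2$, except with probability $\delta$. For $w\in W$ we then have $\mu(wK)=\mu(K)>1/2$. So $wK$ meets $K$, and $w\in K$.
\end{proof}

\subsection{Relations}

\begin{prob}{\sc Relations}
\begin{description}
\item[Given] a subgroup $N$, and elements $h_1,\dots,h_k$ which normalize $N$ and commute modulo $N$,
\item[Return] a basis of the lattice $\{a\in\ZZ^k: h_1^{a_1}\cdots h_k^{a_k}\in N\}$.
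\end{description}
\end{prob}

When $\langle h_1,\dots,h_k,N\rangle$ is solvable, Theorem \ref{thm:solvable} solves this problem: abelianize the presentation, and find the images of the $h_i$ and of the generators of $N$.

\begin{thm}\label{thm:relations}
{\sc Relations} has a polynomial-time solution in every equipped group.
\end{thm}
\begin{proof}
Put $H=\langle h_1,\dots,h_k,N\rangle$, so that $H'\leq N$. Append the generators of $N$ to the list of the $h_i$. The required lattice is a coordinate projection of the lattice of relations of the longer list modulo $H'$. Thus we may assume that $H=\langle h_1,\dots,h_k\rangle$ and $N=H'$.

\emph{Algorithm.} By Lemma \ref{lem:socle} find relators $r_1,\dots,r_t$ for $H/S$. Let $w_j\in S$ be the value of $r_j$, and let $v_j\in\ZZ^k$ be its vector of exponent sums. Put $y_j=\sigma(w_j)$ and $Y=\langle y_1,\dots,y_t\rangle$. Draw $O(n+\log(1/\delta))$ independent samples of
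\begin{equation}\label{eq:sample}
y^{-1}\sigma(yu),\qquad y\in Y\text{ and }u\in L\text{ uniform and independent},
\end{equation}
and let $K$ be their normal closure in $H$. Working in the solvable group $YK$, compute
\[
\Gamma=\{a\in\ZZ^t: y_1^{a_1}\cdots y_t^{a_t}\in K\}.
\]
Return a basis of $\{\sum_j a_jv_j: a\in\Gamma\}$.

\emph{Correctness.} We have $Y\leq R$, and each sample lies in $L\cap R$. Hence $K\leq L\cap R$ and $YK$ is solvable. Let $w\in Y\cap L$. The substitution $(y,u)\mapsto(yw,w^{-1}u)$ preserves the uniform distribution on $Y\times L$ and the product $yu$. It therefore multiplies \eqref{eq:sample} on the left by $w^{-1}$ without changing its distribution. Lemma \ref{lem:capture} gives $Y\cap L\leq K$, and so
\[
Y\cap K=Y\cap L.
\]
In particular $YK/K$ embeds in the abelian group $S/L$, so $\Gamma$ can be computed. Since $y_j\in w_jL$, it equals $\{a:\prod_j w_j^{a_j}\in L\}$.

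Let $F$ be the free group on $k$ generators, mapping onto $H$ with kernel $F_0$, and let $F_1$ be the preimage of $S$. The lattice we want is the image of $F_0$ in $F/F'=\ZZ^k$. The preimage of $L=[S,H]$ is $F_0[F_1,F]$, which has the same image. As $F_1$ is the normal closure of the $r_j$, they generate the abelian group $F_1/[F_1,F]$. So, modulo $[F_1,F]$, the preimage of $L$ consists of the products $\prod_j r_j^{a_j}$ with $a\in\Gamma$. Its image in $\ZZ^k$ is the lattice returned.

\emph{Timing.} The $v_j$ are evaluated from straight-line programs and have polynomial length. The rest consists of polynomially many calls to the toolkit and to $\sigma$.
\end{proof}

\subsection{Centers}

\begin{thm}\label{thm:center}
The center of an equipped group $H$ can be constructed in polynomial time.
\end{thm}
\begin{proof}
\emph{Algorithm.} Let $K$ be the normal closure in $H$ of $O(n+\log(1/\delta))$ independent samples $\sigma(x)$, with $x\in S$ uniform. Construct $Z(K)$ by Theorem \ref{thm:solvable}. Return the common kernel of the endomorphisms $z\mapsto[z,h]$ of $Z(K)$, as $h$ runs over the generators of $H$.

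\emph{Correctness.} The group $K$ lies in $R$, so it is solvable. If $z\in Z(H)$ then $xz$ is uniform in $S$ when $x$ is. By Lemma \ref{lem:strip}, the distribution of the samples is invariant under multiplication by $z$. Lemma \ref{lem:capture} gives $Z(H)\leq K$. Hence $Z(H)$ consists of the elements of $Z(K)$ fixed by $H$.

\emph{Timing.} Theorem \ref{thm:solvable} gives coordinates on $Z(K)$, after which the last step is linear algebra.
\end{proof}

\subsection{Proof of Theorem \ref{thm:normal}}
An element $g$ lies in $N$ exactly when {\sc Relations}, applied to $g$ and $N$, returns $\ZZ$. This proves (i). For (ii), apply {\sc Relations} to the generators of $G$ and take a Smith normal form. The coordinates of a further element are found by appending it to the list.

Encode $G/N$ by the strings which encode $G$. Part (i) is an identity test, {\sc Relations} provides (O3), and (O1) and (O2) are inherited. So $G/N$ is equipped, and (iii) is Theorem \ref{thm:center} for this group.

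For (iv), note that $[M,N]\leq M\cap N$, and that $M\cap N$ is central in $MN$ modulo $[M,N]$. Use (iii) to construct $C/[M,N]=Z(MN/[M,N])$. Then $(M\cap N)/[M,N]$ is the common kernel of the maps from the abelian group $C/[M,N]$ to $CM/M$ and $CN/N$. It is found by (ii) and linear algebra. \hfill$\Box$

\begin{coro}
In an equipped group $G$ one can, in polynomial time, test whether $G$ is perfect, test membership in a subnormal subgroup $N$, construct the upper central series, and find the order and a presentation of the largest solvable quotient.
\end{coro}
\begin{proof}
Test whether the generators of $G$ lie in $G'$. For the second task put $N_0=G$ and let $N_{i+1}$ be the normal closure of $N$ in $N_i$. Then $N_n=N$, and we test membership in $N_1,N_2,\dots,N_n$ in turn. For the third, iterate Theorem \ref{thm:normal}(iii). For the last, apply Theorem \ref{thm:solvable} to $G/G^{(\infty)}$.
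\end{proof}

\section{Splittings, scaffolds, and rings}\label{sec:structure}

Remak decompositions are not unique, so it is awkward to carry them through a recursion. We carry a canonical object instead. We then show that one ring construction both lifts this object through a center and converts it to a Remak decomposition.

\subsection{Splittings}
The following is the notion of direct decomposition appropriate to Hall's isoclinism \cite{Hall}.

\begin{defn}
Let $Z=Z(G)$. A \emph{splitting} of $G$ is a set $\cX$ of subgroups properly containing $Z$ such that distinct members commute, $G=\langle\cX,Z\rangle$, and $G'$ is the direct product of the groups $X'$ for $X\in\cX$.
\end{defn}

The members of a splitting are normal and nonabelian, and $G/Z$ is the direct product of the $X/Z$. An abelian group has only the empty splitting. A direct decomposition $\cD$ of $G$ gives the splitting $\{DZ: D\in\cD\text{ nonabelian}\}$. We say that $\cX$ \emph{refines} $\cY$ if each member of $\cX$ lies in a member of $\cY$. In that case each member of $\cY$ is the product of the members of $\cX$ which it contains.

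\begin{prop}\label{prop:finest}
Every group $G$ has a unique splitting $\cF(G)$ which refines all others. Furthermore:
\begin{enumerate}[(i)]
\item $\cF(B\times C)=\{X\times Z(C):X\in\cF(B)\}\cup\{Z(B)\times Y:Y\in\cF(C)\}$.
\item If $Z(G)=1$, then $\cF(G)$ is the unique Remak decomposition of $G$, and every direct factor is a product of its members.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cX$ and $\cY$ be splittings, let $X\in\cX$, and put $X^*=\langle\cX-\{X\},Z\rangle$. As $G=XX^*$, we have $C_G(X^*)=XZ(X^*)=X$. Write $x\in X$ as $\prod_{Y\in\cY}x_Y$ with $x_Y\in Y$. For $g\in X^*$,
\[
1=[x,g]=\prod_{Y\in\cY}[x_Y,g],\qquad [x_Y,g]\in Y'.
\]
The product of the $Y'$ is direct, so every $x_Y$ centralizes $X^*$ and lies in $X$. Thus $X=\prod_Y(X\cap Y)$.

The groups $X\cap Y$ which differ from $Z$ therefore commute pairwise and, with $Z$, generate $G$. Their derived groups lie in the groups $X'\cap Y'$, so they generate their direct product. Hence they form a common refinement of $\cX$ and $\cY$. A splitting with the greatest number of members must then refine every splitting, and it is unique.

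The right side of (i) is a splitting, so $\cF(B\times C)$ refines it. A proper refinement would give a proper refinement of $\cF(B)$ or $\cF(C)$. For (ii), when $Z=1$ splittings and direct decompositions are the same thing.
\end{proof}

\subsection{The ring of a scaffold}

\begin{defn}\label{def:scaffold}
A \emph{scaffold} of an $\Omega$-group $H$ is a list $(A;H_1,\dots,H_m)$ of $\Omega$-subgroups, with $m\geq0$, such that:
\begin{enumerate}[(a)]
\item $A\leq Z(H)$, the $H_i$ commute pairwise and properly contain $A$, and $H/A=H_1/A\times\dots\times H_m/A$;
\item for each direct $\Omega$-decomposition $\cD$ of $H$, we have $A=\prod_{D\in\cD}(A\cap D)$, and each $H_i$ lies in $DA$ for some $D\in\cD$.
\end{enumerate}
\end{defn}

We write groups of homomorphisms into $A$ additively. Let $\Sigma$ be the set of tuples $\rho=(e;\lambda_1,h_1;\dots;\lambda_m,h_m)$ with
\begin{equation}\label{eq:ring}
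e\in\End_\Omega A,\quad \lambda_i\in\ZZ,\quad h_i\in\Hom_\Omega(H_i,A),\quad e=\lambda_i+h_i|_A\quad(1\leq i\leq m).
\end{equation}
Add tuples by components, and multiply them as the matrices $\left[\begin{smallmatrix}\lambda_i&h_i\\0&e\end{smallmatrix}\right]$:
\[
(e;\lambda_i,h_i)(f;\mu_i,k_i)=(ef;\ \lambda_i\mu_i,\ \lambda_ik_i+h_if).
\]
On $A$ we have $\lambda_i\mu_i+\lambda_ik_i+h_if=(\lambda_i+h_i)f=ef$. So $\Sigma$ is a ring, with identity $(1;1,0;\dots;1,0)$. It depends only on the abelian groups $A$ and $H_i/H_i'$, the natural maps $A\to H_i/H_i'$, and the action of $\Omega$. It is important that the $\lambda_i$ are integers rather than residues, since an idempotent then has every $\lambda_i$ equal to $0$ or $1$.

Suppose that $\rho\in\Sigma$ has all $\lambda_i\in\{0,1\}$. Define
\begin{equation}\label{eq:endo}
a\eps_\rho=ae\quad(a\in A),\qquad x\eps_\rho=x^{\lambda_i}\cdot(xh_i)\quad(x\in H_i).
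\end{equation}
These are homomorphisms with commuting images, and they agree on $A$. By (a), $H$ is the central product of $A$ and the $H_i$ amalgamating $A$. So \eqref{eq:endo} defines an $\Omega$-endomorphism $\eps_\rho$ of $H$. Substitution shows that $\eps_{\rho\rho'}=\eps_\rho\eps_{\rho'}$. Also $\eps_\rho$ determines $\rho$, because $H_i\neq A$.

\begin{thm}\label{thm:ring}
If $\{\rho_1,\dots,\rho_t\}$ is a frame of $\Sigma$, then $\{H\eps_{\rho_1},\dots,H\eps_{\rho_t}\}$ is a Remak $\Omega$-decomposition of $H$.
\end{thm}
\begin{proof}
Put $\eps_l=\eps_{\rho_l}$ and $D_l=H\eps_l$. The $\eps_l$ are nontrivial orthogonal idempotent endomorphisms. For each $i$, exactly one $\rho_l$ has $\lambda_i=1$, and the other $\eps_l$ map $H_i$ into $A$. It follows that the $D_l$ commute pairwise. So $x\mapsto\prod_l x\eps_l$ is an endomorphism. Since $\sum\rho_l=1$, it is the identity on $A$ and on each $H_i$, hence on $H$. By orthogonality the $D_l$ form a direct $\Omega$-decomposition.

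Now let $\cD$ be any direct $\Omega$-decomposition, and let $\eps$ be its projection onto $D\in\cD$. By (b), $\eps$ preserves $A$. It induces the identity on $H_i/A$ if $H_i\leq DA$, and the trivial map otherwise. Put $\lambda_i=1$ or $0$ accordingly, and put $e=\eps|_A$ and $xh_i=x^{-\lambda_i}(x\eps)$. These satisfy \eqref{eq:ring}, so $\eps=\eps_\rho$ for a unique $\rho\in\Sigma$. As $D$ varies, the elements $\rho$ are nonzero orthogonal idempotents. Their sum is $1$, because each element of $H$ is the product of its projections.

If some $D_l$ had a proper direct $\Omega$-decomposition, we could apply this to the resulting refinement of $\{D_1,\dots,D_t\}$. That would express $\rho_l$ as a sum of at least two nonzero orthogonal idempotents, contrary to primitivity.
\end{proof}

The first use of this theorem passes from $\cF(G)$ to a Remak decomposition.

\begin{prop}\label{prop:final}
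Let $\Omega$ be a set of automorphisms of $G$. Let $H_1,\dots,H_m$ be the subgroups generated by the orbits of $\langle\Omega\rangle$ on $\cF(G)$. Then $(Z(G);H_1,\dots,H_m)$ is a scaffold of the $\Omega$-group $G$.
\end{prop}
\begin{proof}
Automorphisms permute $\cF(G)$ by its uniqueness, and (a) is immediate. If $\cD$ is a direct $\Omega$-decomposition, then $Z(G)=\prod_D Z(D)$. Each member of $\cF(G)$ lies in some $DZ(G)$ by Proposition \ref{prop:finest}. That subgroup is $\Omega$-invariant, so it contains the whole orbit.
\end{proof}

\subsection{Lifting through the center}\label{sec:lift}
The second use passes from $\cF(G/Z)$ to $\cF(G)$, where $Z=Z(G)$. Bars denote images in $\bar G=G/Z$. The group $\bar G$ acts on $G$ by conjugation, and $[x,y]\in G'$ is well defined for $x\in\bar G$ and $y\in G$. Put
\[
G^\sharp=\bar G\ltimes G',
\]
a normal subgroup of $\bar G\ltimes G$. Give it the operator set $\Theta$ consisting of
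\[
\pi:(x,c)\mapsto(x,1),\qquad \tau_y:(x,c)\mapsto(x,[x,y]c^y),
\]
with $y$ running over generators of $G$. Here $\tau_y$ is conjugation by $(1,y)$. So a $\Theta$-subgroup is invariant under $\tau_y$ for every $y\in G$.

\begin{lem}\label{lem:sharp}
The map $\cX\mapsto\{\bar X\ltimes X':X\in\cX\}$ is a bijection, preserving refinement, from the splittings of $G$ to the direct $\Theta$-decompositions of $G^\sharp$.
\end{lem}
\begin{proof}
For a splitting we have $\bar G=\prod\bar X$, $G'=\prod X'$, and $[X,G]=X'$. So the displayed set is a direct $\Theta$-decomposition.

Conversely, let $\{D_l\}$ be a direct $\Theta$-decomposition. Invariance under $\pi$ gives $D_l=\bar X_l\ltimes C_l$, where $Z\leq X_l\leq G$ and $C_l\leq G'$. Moreover $\bar G=\prod\bar X_l$ and $G'=\prod C_l$ are direct products. Invariance under the $\tau_y$ gives $[X_l,G]\leq C_l$. Hence $[X_k,X_l]\leq C_k\cap C_l=1$ for $k\neq l$. Now $G'=\prod X_l'$ with $X_l'\leq C_l$, which forces $C_l=X_l'$. As $D_l\neq1$, we have $X_l\neq Z$. So $\{X_l\}$ is a splitting. The assertion about refinement is clear.
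\end{proof}

\begin{prop}\label{prop:lift}
Let $\cF(\bar G)=\{\bar M_1,\dots,\bar M_m\}$, where $Z\leq M_i\leq G$. Put
\[
A=Z(\bar G)\times(Z\cap G'),\qquad C_i=M_i'(Z\cap G'),\qquad H_i=\bar M_i\ltimes C_i.
\]
Then $(A;H_1,\dots,H_m)$ is a scaffold of the $\Theta$-group $G^\sharp$, and
\begin{equation}\label{eq:ab}
H_i/H_i'\cong M_i/M_i'Z\ \times\ C_i/[C_i,M_i].
\end{equation}
\end{prop}
\begin{proof}
The second center of $G$ centralizes $G'$, so $A$ is central in $G^\sharp$. For $i\neq j$ we have $[M_i,M_j]\leq Z$, and the three subgroups lemma gives $[M_i',M_j]=1$. Hence $H_i$ and $H_j$ commute. We also have $[Z(\bar G),G]\leq Z\cap G'$ and $[M_i,G]\leq M_i'Z\cap G'=C_i$. So $A$ and the $H_i$ are $\Theta$-subgroups. Finally,
\[
G^\sharp/A\cong(\bar G/Z(\bar G))\ltimes\bar G'=\prod_i\big((\bar M_i/Z(\bar G))\ltimes\bar M_i'\big),
\]
and the $i$th factor is the nontrivial group $H_i/A$. This proves (a).

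For (b), Lemma \ref{lem:sharp} lets us take the decomposition to be $\{\bar X\ltimes X':X\in\cX\}$ for a splitting $\cX$. We have $Z(\bar G)=\prod Z(\bar X)$. Since the $X'$ are normal in $G$, we also have $Z\cap G'=\prod(Z\cap X')$. This gives the first requirement. The $\bar X$ form a direct decomposition of $\bar G$, so Proposition \ref{prop:finest} places each $\bar M_i$ in some $\bar XZ(\bar G)$. Then $M_i'\leq X'Z\cap G'=X'(Z\cap G')$, and therefore $H_i\leq(\bar X\ltimes X')A$.

Formula \eqref{eq:ab} is the abelianization of a semidirect product, using $C_i\leq M_i$.
\end{proof}

For $G$ of class $2$ we have $m=0$, and $\Sigma$ is the centroid of the commutator map, the ring used for that case in \cite{Wilson}.

\section{The Remak decomposition algorithm}\label{sec:remak}

\subsection{Frames}
The ring $\Sigma$ is usually infinite and noncommutative. It has, however, a ring homomorphism $\lambda=(\lambda_1,\dots,\lambda_m)$ to $\ZZ^m$ whose kernel is finite and annihilated by $E$. The graph in the next proof is the one used for commutative orders by Lenstra and Silverberg \cite{LS}.

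\begin{lem}\label{lem:frame}
Let $\Sigma$ be a ring given by a finite presentation of its additive group and structure constants. Suppose we are given a unital ring homomorphism $\lambda:\Sigma\to\ZZ^m$ whose kernel $I$ satisfies $EI=0$. Then a frame of $\Sigma$ can be found in polynomial time.
\end{lem}
\begin{proof}
Put $\Lambda=\Sigma\lambda$. As $\Lambda$ is free abelian, $\Sigma\cong I\oplus\Lambda$ additively. Hence $I\cap E\Sigma=0$, and we may also regard $I$ as an ideal of the finite ring $\Sigma/E\Sigma$.

Find a frame of $\Sigma/E\Sigma$, and let $\rho_1,\dots,\rho_t$ be those of its members which lie in $I$. They are orthogonal idempotents of $\Sigma$. They are primitive there, since an idempotent summand of $\rho_j$ lies in $I$. Put $f=1-\sum\rho_j$.

We claim that $J=fIf$ has no nonzero idempotent. Otherwise it contains a primitive idempotent of $f(\Sigma/E\Sigma)f$. That idempotent is conjugate to one of the remaining members of the frame, which would then lie in the ideal $I$, a contradiction. Every element of the finite ring $J$ has an idempotent power, so $J$ is nil and therefore nilpotent.

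Next we find the frame of $\Lambda$. Join $i$ and $j$ in $\{1,\dots,m\}$ when the differences between the $i$th and $j$th coordinates of the additive generators of $\Lambda$ have greatest common divisor other than $1$. An idempotent of $\Lambda$ is a vector of zeros and ones, so it is constant on each component of this graph. If $i$ and $j$ lie in different components, some element of $\Lambda$ has its $i$th coordinate one greater than its $j$th. Subtracting a multiple of $1$ gives $u_{ij}\in\Lambda$ with these coordinates equal to $1$ and $0$. For a component $C$, the element
\[
1-\prod_{i\in C}\Big(1-\prod_{j\notin C}u_{ij}\Big)
\]
of $\Lambda$ is the indicator vector of $C$. These indicator vectors are therefore the frame of $\Lambda$.

The ring $f\Sigma f$ maps onto $\Lambda$ with kernel $J$. By linear algebra choose a preimage $x\in f\Sigma f$ of the first indicator vector. The substitution $x\mapsto3x^2-2x^3$ does not change $x\lambda$, and it moves $x^2-x$ from $J^a$ into $J^{2a}$. As $J^a=0$ for $a>\log_2|I|$, a few repetitions give an idempotent $f_1$. Repeat in $(f-f_1)\Sigma(f-f_1)$ with the next indicator vector, and so on, to get orthogonal idempotents $f_1,f_2,\dots$. Then $f-\sum f_l$ is an idempotent in $J$, so it is $0$. Each $f_l$ is primitive, since in any orthogonal decomposition of it into two idempotents one summand would lie in $J$. Return the $\rho_j$ and the $f_l$.
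\end{proof}

\begin{coro}\label{coro:steps}
For an equipped group $G$ there are polynomial-time algorithms which
\begin{enumerate}[(i)]
\item given $\cF(G/Z(G))$, return $\cF(G)$;
\item given $\cF(G)$ and a set $\Omega$ of automorphisms, return a Remak $\Omega$-decomposition.
\end{enumerate}
\end{coro}
\begin{proof}
\emph{Algorithm.} For (i) use the scaffold of Proposition \ref{prop:lift}, storing elements of $G^\sharp$ as pairs of elements of $G$. For (ii) use that of Proposition \ref{prop:final}. The orbits needed there are found on generators, since for $X,Y\in\cF(G)$ we have $X^\omega=Y$ exactly when $[X^\omega,Y]\neq1$.

In both cases $A$ and each $H_i/H_i'$ is a product of at most two abelian sections of $G$; see \eqref{eq:ab}. Use Theorem \ref{thm:normal} to construct these sections with coordinates. Evaluate the operators and the maps $A\to H_i/H_i'$ on generators. Conditions \eqref{eq:ring} are now linear congruences, and solving them gives $\Sigma$. Find a frame by Lemma \ref{lem:frame}. For each member $\rho$, apply \eqref{eq:endo} to the generators of $A$ and the $H_i$ to get generators of a direct factor. In case (ii) return these factors. In case (i) return the preimages in $G$ of their images under $\pi$.

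\emph{Correctness.} Theorem \ref{thm:ring} shows that the factors form a Remak decomposition with the given operators. In case (i), Lemma \ref{lem:sharp} shows that the corresponding splitting has no proper refinement, so it is $\cF(G)$.

\emph{Timing.} We have $m\leq n$, and the abelian groups have rank at most $2n$ and exponent dividing $E$. So the linear systems and $\Sigma$ have polynomial size.
\end{proof}

\subsection{Centerless groups}
Throughout this subsection $G$ is equipped, $G\neq1$, and $Z(G)=1$. Write $\cF(G)=\{G_1,\dots,G_r\}$, so that $G=G_1\times\dots\times G_r$.

\begin{lem}\label{lem:small}
One can construct in polynomial time a normal subgroup $N\neq1$ of $G$ which lies in a single $G_j$.
\end{lem}
\begin{proof}
Suppose that $G$ is solvable. Take the last nontrivial term of its derived series and a prime $p$ dividing the order of that term. The elements of order dividing $p$ in it form an $\FF_pG$-module, for which Theorem \ref{thm:normal}(ii) gives matrices. Let $N$ be an irreducible submodule. Since $Z(G)=1$, some $[N,G_j]$ is nontrivial. By minimality $N=[N,G_j]\leq G_j$.

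Otherwise, let $R=\Rad(G)$, take $V_1$ from Theorem \ref{thm:BB}, and put $N=\langle V_1^G\rangle^{(\infty)}$. Then $N$ is perfect, and $NR/R$ is a nonabelian minimal normal subgroup of $G/R$. From $N=N'\leq[N,G]\leq N$ we see that $N$ is the direct product of the normal subgroups $N_j=[N,G_j]\leq G_j$. Each $N_jR/R$ is trivial or equal to $NR/R$. They commute pairwise, so only one is nontrivial. The other $N_j$ are both solvable and perfect, so they are trivial.
\end{proof}

\begin{lem}\label{lem:complement}
Given a normal subgroup $B$ of $G$, one can decide in polynomial time whether $G=B\times D$ for some $D$, and if so construct $D$.
\end{lem}
\begin{proof}
For each generator $g$ of $G$ construct $Z_g=Z(\langle g\rangle B)$. Test whether $g$ lies in the normal subgroup $BZ_g$ of $\langle g\rangle B$. If every test succeeds, let $D$ be generated by the $Z_g$. Then $G=BD$ and $[B,D]=1$, so $B\cap D\leq Z(G)=1$.

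Conversely, suppose that $G=B\times D$. Then $Z(B)=1$. Writing $g=bd$ with $b\in B$ and $d\in D$, we get $\langle g\rangle B=B\times\langle d\rangle$ and $Z_g=\langle d\rangle$. So all the tests succeed and the algorithm returns $D$.
\end{proof}

\begin{prop}\label{prop:centerless}
Given $N$ as in Lemma \ref{lem:small} and $\cF(G/N)$, one can construct $\cF(G)$ in polynomial time.
\end{prop}
\begin{proof}
Number the factors so that $N\leq G_1$.

\emph{Algorithm.} Construct $Y/N=Z(G/N)$, and let $\mathcal M$ be the set of preimages in $G$ of the members of $\cF(G/N)$. For each $M\in\mathcal M$ apply Lemma \ref{lem:complement} to $B_M=\langle Y,\mathcal M-\{M\}\rangle$, and keep the complement if it exists. Return the subgroups kept, together with the direct complement of their product.

\emph{Correctness.} We have $G/N=G_1/N\times G_2\times\dots\times G_r$, where $G_2,\dots,G_r$ are centerless and directly indecomposable. So $N\leq Y\leq G_1$. By Proposition \ref{prop:finest}, $\mathcal M$ consists of $YG_2,\dots,YG_r$ and some subgroups of $G_1$ which, with $Y$, generate $G_1$.

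If $M=YG_j$ with $j\geq2$, then $B_M=\prod_{k\neq j}G_k$ and its complement is $G_j$. If $M\leq G_1$, then $B_M=B_1\times G_2\times\dots\times G_r$ with $1<N\leq B_1<G_1$. This is not a direct factor, by Proposition \ref{prop:finest}(ii). So the subgroups kept are exactly $G_2,\dots,G_r$, and the complement of their product is $G_1$.

\emph{Timing.} Lemma \ref{lem:complement} is used at most $n+1$ times.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\emph{Algorithm.} Put $K_0=1$. While $G/K_i\neq1$, construct its center. If the center is nontrivial, let it be $K_{i+1}/K_i$. Otherwise let $K_{i+1}/K_i$ be the subgroup supplied by Lemma \ref{lem:small}. This gives normal subgroups
\[
1=K_0<K_1<\dots<K_t=G.
\]
Start from $\cF(G/K_t)=\emptyset$. For $i=t-1,\dots,0$ compute $\cF(G/K_i)$ from $\cF(G/K_{i+1})$. Use Corollary \ref{coro:steps}(i) if $G/K_i$ has a nontrivial center, and Proposition \ref{prop:centerless} if it does not. Finally apply Corollary \ref{coro:steps}(ii) to $\cF(G)$ and $\Omega$.

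\emph{Correctness.} Each $G/K_i$ is equipped by Theorem \ref{thm:normal}, so the cited algorithms apply to it.

\emph{Timing.} We have $t\leq n$, and each level makes polynomially many calls to the algorithms above. Every quotient which occurs is a section $B/C$ of $G$, with generators for $B$ and $C$ known in $G$. We always simulate it directly from $G$ by Theorem \ref{thm:normal}, never from an intermediate quotient. So the costs of simulation do not compound, and the total time is polynomial. Giving each call a sufficiently small error bound makes the total error at most $\delta$. \hfill$\Box$

\subsection{Proof of Corollary \ref{coro:matrix}}
Let $G\leq\GL(d,q)$ with $q$ a power of $p$. Factoring $|\GL(d,q)|$ gives (O1). For (O3), it suffices to find the relations among commuting matrices of order dividing a prime $r$. If $r\neq p$, they generate a commutative semisimple algebra. Split it into fields and take discrete logarithms in each. If $r=p$, they lie in $1+J$, where $J$ is the radical of the $\FF_p$-algebra they generate. Solve linear systems successively in the groups $(1+J^i)/(1+J^{i+1})\cong J^i/J^{i+1}$. Thus $G$ is equipped, and so are its quotients.

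Factoring and (O2) have quantum polynomial-time solutions \cite{Shor}. So does (O3) when encodings are unique \cite[Section 4.1]{IMS}. \hfill$\Box$

\section{An example}\label{sec:ex}

Let $q$ be a large power of $2$, and consider
\[
G=P\times B\times C,\qquad P=\FF_q^2\rtimes\SL(2,q),\quad B=\SL(2,5)\circ\SL(2,5),\quad |C|=2.
\]
The radical is $\FF_q^2\times Z(B)\times C$. All but a fraction $O(1/q)$ of the elements of $\SL(2,q)$ have odd order and fix no nonzero vector. Their preimages in $P$ have the same order. So stripping almost always returns an element with trivial $P$-coordinate, and the samples never reveal $\FF_q^2$. They do generate $Z=Z(B)\times C$, as Lemma \ref{lem:capture} predicts.

The quotient $G/Z=P\times A_5\times A_5$ is centerless. Lemma \ref{lem:small} may choose $N=P$, which contains the unseen module but is not minimal normal. After descending to the trivial group, the algorithm climbs back to $\cF(G/Z)=\{P,A_5,A_5\}$.

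In the scaffold of $G^\sharp$ we have $A=Z(B)$, of order $2$. The groups $H_2$ and $H_3$ are isomorphic to $A_5\ltimes\SL(2,5)$ and are perfect. So $h_2=h_3=0$ and $\lambda_2\equiv e\equiv\lambda_3\pmod 2$. On the other hand $H_1=(P\ltimes P)\times A$, so $\lambda_1$ is unrestricted. The graph of Lemma \ref{lem:frame} has components $\{1\}$ and $\{2,3\}$, and $\cF(G)=\{PZ,BZ\}$.

In the final ring, a frame has one member in the finite ideal $I$. That member gives a factor of order $2$, and the other two give $P$ and $B$.

\section{Closing remarks}\label{sec:closing}

We first show that the oracles in Theorem \ref{thm:main} cannot be avoided.

\begin{prop}\label{prop:converse}
Problem {\rm (O3)} reduces in polynomial time to finding a Remak decomposition of a black-box group whose prime divisors are known. So does the discrete logarithm problem in $\FF_q$, given the factorization of $q-1$.
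\end{prop}
\begin{proof}
Let $h_1,\dots,h_k$ generate a nontrivial elementary abelian $r$-group $A$, and let $K\leq\FF_r^k$ be their space of relations. For (O3) it suffices to find $K$. The same is true for discrete logarithms, with $A\leq\FF_q^\times$, after the usual reduction to subgroups of prime order.

In the first case let $W_0=(A\times A)\rtimes\langle u\rangle$, where $u$ has order $r$ and $(a,b)^u=(a,ab)$. Identify $A$ with $A\times1$. In the second case let $W_0\leq\AGL(1,q)$ be generated by $A$ and the translation $u$ by $1$. In both cases $W_0=\langle A,u\rangle$ retracts onto $A$ by a map killing $u$, and $Z(W_0)\leq W_0'$.

Let $W\leq W_0\times\FF_r^k$ be generated by $(u,0)$ and the pairs $(h_i,e_i)$, where the $e_i$ are the standard basis vectors. It consists of the pairs $(w,v)$ for which $w$ retracts to $\prod h_i^{v_i}$. Choosing a complement to $K$ in $\FF_r^k$ shows that $W\cong W_0\times K$, and the projection of $Z(W)$ to $\FF_r^k$ is $K$.

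The group $W_0$ has no abelian direct factor. By the Krull--Remak--Schmidt theorem, the nonabelian members of any Remak decomposition of $W$ therefore generate a copy of $W_0$, whose center lies in $W'$. As $W'$ projects trivially to $\FF_r^k$, the last coordinates of the generators of the abelian members span $K$.
\end{proof}

Something like (O1) is also to be expected, since a Remak decomposition of $\ZZ/N\ZZ$ factors $N$. We end with two questions.

\begin{enumerate}
\item Is there a Las Vegas version of Theorem \ref{thm:main}? A test in Section \ref{sec:normal} can fail because too few samples were drawn, and we have no efficient way to certify that this did not happen.
\item Can generators for $\Rad(G)$ be found in classical polynomial time for every equipped group? Section \ref{sec:ex} shows that stripping alone does not find them. Theorem \ref{thm:main} decides direct indecomposability, but it leaves open the corresponding question for simplicity.
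\end{enumerate}

\end{document}
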